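# Public Communication with Many Issues

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sender addresses a population of privately informed receivers whose actions create externalities. He observes none of their signals and must give all of them the same message. We show that when he speaks about many issues at once, a public announcement can do the work of private messages. In the normal model, it can raise the precision of every receiver's private signal to any level while telling an outsider almost nothing about any given issue. For general distributions, it can give prescribed shares of the population prescribed nested amounts of information. We then find the optimal disclosure policy, among all private and public policies, in the linear-quadratic economy with externalities. A sender who knows the state attains this optimum publicly, with a loss of order $1/n$ when there are $n$ issues.

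## 1 Introduction

Institutions that speak in public seldom speak about one thing. A rating agency covers thousands of securities, a supervisor reports on a whole banking system, and a central bank comments on many sectors. Their listeners have information of their own, and what each listener does affects the others. A public statement is then hazardous because it moves everybody at the same time. News that would help a single creditor can start a run when all creditors receive it.

Three remedies have been studied. The sender can conceal some news, as in Lukyanov, Shamruk, Su and Wakrim (2022). He can make it less precise, as in Morris and Shin (2002). Or he can give it to only part of the audience, which Cornand and Heinemann (2008) find to be a better instrument than imprecision. The last remedy seems to require private channels, which a public authority is often forbidden to use. This paper asks how much a sender loses by having to speak in public.

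We start from the information structure of Lukyanov et al. (2022) and give the Sender commitment power, a case that they raise and leave open. We also let him speak about $n$ independent issues at once. He never observes any receiver's signal.

Our first result (Theorem 3.1) concerns a Sender who knows the normally distributed state $\theta\in\mathbb R^n$. He announces a random subspace of dimension $\delta n$ that contains $\theta$. Each receiver projects her signals onto it, which preserves the state and removes most of her noise when $\delta$ is small. On every issue, the effect is the same in the limit as multiplying the precision of *private* information by $1/\delta$, with no public signal at all.

Our second result (Theorem 3.3) does not need normality. The Sender publishes a long list of scenarios, one of which is true. If the list has the right length, a prescribed share of the receivers recognize the true scenario, and the others learn almost nothing about any given issue. Nested lists divide the population into any number of groups, each better informed than the one before.

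We then turn to welfare in the quadratic economy of Angeletos and Pavan (2007), which allows externalities and strategic interaction of either sign. Proposition 4.1 shows that the best of all policies is always either a noisy public signal or full disclosure to part of the population. Theorem 4.2 shows that a fully informed Sender attains this value by public announcements, up to $O(1/n)$. With a single issue, the cost of speaking in public can be large (Proposition 4.3 and Section 5.1).

If the Sender's own signal is noisy, we obtain an explicit bound on the cost of speaking in public. The cost vanishes if he is also told a single number summarizing his forecast errors. We do not know whether it vanishes without that number.

### 1.1 Related Literature

The literature on the social value of information, including Morris and Shin (2002), Angeletos and Pavan (2007) and Ui and Yoshizawa (2015), treats public and private precision as separate instruments. Cornand and Heinemann (2008) introduce partial publicity, and Baeriswyl and Cornand (2014) show that it is equivalent to adding idiosyncratic noise. We show that a common message to fully rational receivers can produce both.

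Our paper also belongs to the literature on information design in quadratic games. Bergemann and Morris (2013) characterize the attainable second moments. Miyashita and Ui (2024) prove that, when the designer controls all information, it is optimal to disclose the state to a subset of the agents. Proposition 4.1 follows their moment method and adds the restriction that arises when receivers have signals that an imperfectly informed Sender cannot see. Our main contribution is the public implementation.

The closest question is studied by Lehrer and Sorin (1997) and by Kuwahara, Mikami and Yamamoto (2026). They replace private messages by a public one, using something that each player shares with the designer as an encryption key. In the former paper the key is a private report. In the latter it is the player's type, which the designer observes; that construction also uses shuffled lists of fictitious types. Their results are exact and cover arbitrary recommendations in finite-action games. Ours are asymptotic and cover particular classes of messages, but the Sender knows nothing about any individual receiver.

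Linking many issues relaxes incentive constraints in Jackson and Sonnenschein (2007) and Chakraborty and Harbaugh (2007), and capacity constraints in Le Treust and Tomala (2019). Here it relaxes the constraint that speech be public. Our nested lists are the superposition codes of Cover (1972). Merhav, Guo and Shamai (2010) and Bustin and Shamai (2013) show that the estimation error for such codes jumps at critical noise levels. We place the population inside these jumps, using the normal approximation familiar from Polyanskiy, Poor and Verdú (2010).

Section 2 sets out the model, and Section 3 constructs the two announcements. Section 4 derives the welfare results. Section 5 gives applications, and Section 6 concludes. Proofs are in the Appendix.

## 2 The Model

### 2.1 Environment

There is a Sender (he), a continuum of receivers (she) indexed by $i\in[0,1]$, and $n$ issues indexed by $j$. The states $\omega_1,\dots,\omega_n$ are independent draws from a distribution $\pi$. Receiver $i$ observes $x_i=(x_{i1},\dots,x_{in})$. Given the states, the $x_{ij}$ are independent, with strictly positive densities $p(\cdot\mid\omega_j)$ with respect to a fixed $\sigma$-finite measure. All spaces are standard Borel.

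In the *normal model*, $\omega_j=(\theta_j,y_j)$, where
$$\theta_j\sim N(0,\gamma^{-1}),\qquad y_j\mid\theta_j\sim N(\theta_j,\alpha^{-1}),\qquad x_{ij}\mid\omega_j\sim N(\theta_j,\beta^{-1}).$$
The Sender observes $y$. We allow $\alpha=\infty$, in which case he knows $\theta$. Write
$$s=\mathbb E[\theta\mid y],\qquad v_0=\frac1\gamma,\qquad v_1=\frac1{\alpha+\gamma},\qquad \sigma^2=v_0-v_1 .$$

The Sender commits to a *policy*. He draws a random variable $M$ from a distribution that depends on his information. He then sends messages $m_i$ that are independent and identically distributed given $M$ and his information. This permits correlated messages and the random assignment of receivers to different roles. A policy is a *public announcement* if $m_i=M$ for all $i$. As usual, population averages are identified with expectations conditional on $(\omega,M)$.

### 2.2 Equilibrium Definition

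The two theorems of Section 3 concern beliefs and hold whatever the payoffs are. For welfare, we use the normal model with real actions and a degree of complementarity $c<1$. Put $\rho=1-c$. For random vectors in $\mathbb R^n$, let $\langle f,g\rangle=\mathbb E[f\cdot g]/n$, with norm $\|\cdot\|$. The Euclidean norm is $|\cdot|$.

**Definition 2.1.** A *strategy* is a square-integrable function $a_i$ of $(x_i,m_i)$ with values in $\mathbb R^n$. Its aggregate is $A=\mathbb E[a_i\mid\omega,M]$. It is an *equilibrium* if
$$a_i=\mathbb E[\rho\theta+cA\mid x_i,m_i].\tag{2.1}$$

Welfare is
$$W=\frac1n\sum_j\mathbb E\,u(a_{ij},A_j,\theta_j),$$
where $u$ is any polynomial of degree at most two. No relation between $u$ and (2.1) is imposed, so arbitrary quadratic externalities are allowed.

**Lemma 2.2.** *Every policy has a unique equilibrium $a_i$. If $\tilde a_i$ is any strategy, with aggregate $\tilde A$, then*
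$$\min\{1,\rho\}\,\|a_i-\tilde a_i\|\le\big\|\tilde a_i-\mathbb E[\rho\theta+c\tilde A\mid x_i,m_i]\big\|.$$

*Proof.* See Appendix A.1.

## 3 Public Communication

This section shows that a public announcement can imitate two kinds of private communication. We begin with independent normal signals and then turn to selective disclosure.

### 3.1 Announcing a Subspace

Consider the normal model. Fix $\delta\in(0,1)$ and let $d=\lceil\delta n\rceil$. The Sender draws $d-1$ independent standard normal vectors and announces the subspace $L$ spanned by these vectors and $s$. He reveals only the subspace. Let $\Pi$ be the orthogonal projection onto $L$, and let $z_i=\Pi x_i$.

**Theorem 3.1.** *Let $\alpha=\infty$ and $\beta'=\beta/\delta$. For each issue $j$, the following conditional distributions converge weakly, in probability, as $n\to\infty$.*

1. *Across the population, that is, given $(\theta,L)$, the distribution of $z_{ij}-\theta_j$ converges to $N(0,1/\beta')$.*
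2. *Given a receiver's information $(x_i,L)$, the distribution of $\theta_j-\frac{\beta'}{\gamma+\beta'}z_{ij}$ converges to $N\big(0,\frac1{\gamma+\beta'}\big)$.*
3. *Given $L$ alone, the distribution of $\theta_j$ converges to the prior.*

*Proof.* See Appendix A.2.

These are the beliefs, and the distribution of beliefs, in an economy with private precision $\beta'$ and no public signal. The announcement is a true statement that the $n$ fundamentals are driven by $d$ factors with given loadings. Each receiver must estimate the factors from her own data, so her error is independent of everyone else's. Any $\beta'>\beta$ can be reached, however small $\beta$ is.

### 3.2 Announcing a List

We now return to general $\pi$ and $p$.

**Definition 3.2.** A *ladder* consists of functions $U_0,\dots,U_H$ of the one-issue state and positive shares $\lambda_0,\dots,\lambda_H$ that sum to one. The function $U_0$ is constant, and $U_{h-1}$ is a function of $U_h$. Under the corresponding private policy, a random share $\lambda_h$ of the receivers is told $(h,U_h)$.

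Partial publicity is the case $H=1$, $U_1=y$. Noisy messages are covered by including the noise in the state.

Let $p_h(x\mid U_h)$ be the density of a private signal given $U_h$, and define
$$\iota_h(\omega,x)=\log\frac{p_h(x\mid U_h(\omega))}{p_0(x)},\qquad I_h=\mathbb E\,\iota_h .$$
Call the ladder *regular* if each $\iota_h$ is square-integrable and $0=I_0<I_1<\dots<I_H$. The inequalities say that each rung helps to predict the private signal.

**Theorem 3.3.** *For every regular ladder there are public announcements $M=M_n$, and rungs $\kappa_i\in\{0,\dots,H\}$ determined by $(\omega,x_i)$, with the following property. Let $f_0,\dots,f_H$ be square-integrable functions of the one-issue state and signal, and put $\bar f_h=\mathbb E[f_h\mid U_h,x]$. Then for each issue $j$, in mean square as $n\to\infty$,*
$$\mathbb E\big[f_{\kappa_i}(\omega_j,x_{ij})\mid x_i,M\big]-\bar f_{\kappa_i}(\omega_j,x_{ij})\to0,\tag{3.1}$$
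$$\mathbb E\big[f_{\kappa_i}(\omega_j,x_{ij})\mid \omega,M\big]-\sum_h\lambda_h\,\mathbb E[f_h(\omega_j,x_{ij})\mid\omega_j]\to0.\tag{3.2}$$
*To make the announcement, the Sender needs to know only $U_H(\omega_1),\dots,U_H(\omega_n)$ and a statistic $T_n(\omega)$ that takes at most $n$ values.*

*Proof.* See Appendix A.3.

By (3.1), a receiver learns her rung. On each issue she then believes what she would believe had she been told that rung privately and nothing more. By (3.2), the rungs have the prescribed shares and are asymptotically independent of the state and signal on any given issue. A Sender who knows the states can compute $T_n$ himself.

For intuition, let $H=1$. The Sender hides the true scenario among about $e^{nI_1}$ decoys drawn from the prior. A receiver compares its likelihood with the total likelihood of the decoys. The logarithm of this ratio varies across receivers on the scale $\sqrt n$, so almost nobody finds the two comparable. Where the true scenario wins, the receiver identifies it. Where the decoys win, her posterior is spread over so many of them that her belief on each issue is almost unchanged. The length of the list sets the share of each group, and $T_n$ corrects that length for fluctuations common to all receivers.

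**Corollary 3.4.** *Suppose that on each issue receivers choose among finitely many actions. Let the payoff $g(a,\nu,\omega)$ be continuous in the population action distribution $\nu$ and bounded in absolute value by a square-integrable function of $\omega$. Fix an equilibrium of the one-issue game under a regular ladder, with action distribution $\nu^*(\omega)$. Under $M_n$ there are strategies such that, on each issue $j$, the action distribution converges in probability to $\nu^*(\omega_j)$ and the expected gain from the best deviation converges to zero.*

*Proof.* See Appendix A.4.

## 4 Optimal Disclosure and Receivers' Welfare

We first solve the Sender's problem when he has private channels. Two statistics of the equilibrium matter: the average response to private noise and the dispersion of actions,
$$k=\beta\langle a_i,x_i-\theta\rangle,\qquad D=\|a_i-A\|^2 .$$
Define
$$K(v)=\frac{\rho\beta v}{1+\rho\beta v},\qquad k_0=K(v_0),\qquad k_1=K(v_1),\qquad R(k)=\frac{(k-k_1)(k_0-k)}{k_0-k_1}.$$
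Silence gives $k=k_0$, and full disclosure gives $k=k_1<k_0$.

**Proposition 4.1.** *There are constants $w_0,w_1,w_2$, depending only on $u,c,\beta,\gamma$, such that $W=w_0+w_1k+w_2\beta D$ under every policy. For every $n$ and every policy,*
$$k_1\le k\le k_0,\qquad k^2\le\beta D\le k^2+R(k).\tag{4.1}$$
*The lower boundary is traced by announcing $y$ with normal noise of variance between zero and infinity. The point of the upper boundary with $k=tk_1+(1-t)k_0$ is attained by disclosing $y$ privately to the share*
$$\lambda=\frac{t}{t+(1-t)\,\rho\,(\rho+ck_0)/(\rho+ck_1)}\tag{4.2}$$
*of the receivers. Hence, for every $n$, maximal welfare is*
$$W^*=\max_{k_1\le k\le k_0}\big\{w_0+w_1k+w_2k^2+\max\{w_2,0\}R(k)\big\}.\tag{4.3}$$

*Proof.* See Appendix A.5.

The sign of $w_2$ selects the instrument. If dispersion is harmful at a given $k$, the Sender should limit precision. If it is useful, he should limit the audience. In the first case a public announcement is already optimal, and the next theorem deals with the second. Let $W_n^{\rm pub}$ be the supremum of welfare over public announcements.

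**Theorem 4.2.** *Suppose that $w_2>0$.*

1. *If $\alpha=\infty$, then $W_n^{\rm pub}=W^*-O(1/n)$.*
2. *For every $\alpha$,*
$$\liminf_{n\to\infty} W_n^{\rm pub}\ \ge\max_{k_1\le k\le k_0}\big\{w_0+w_1k+w_2k^2+(1-k_1)w_2R(k)\big\}\ \ge\ W^*-\tfrac14w_2k_1(k_0-k_1).$$
3. *Let $\alpha<\infty$, and suppose that the Sender is also told the number*
$$\sum_j\left(\frac{\theta_j^2}{v_0+1/\beta}-\frac{(\theta_j-s_j)^2}{v_1+1/\beta}\right),\tag{4.4}$$
*suitably rounded to one of at most $n$ values. Then the supremum of welfare over public announcements and the supremum over all policies both converge to $W^*$.*

*Proof.* See Appendix A.6.

Parts 1 and 2 use subspaces, and part 3 uses lists. The number (4.4) is asymptotically worthless to a Sender who has private channels. Its role is to tell him how long the list should be.

The conclusion depends on there being many issues.

**Proposition 4.3.** *If $n=1$, every public announcement has $D\le3\max\{1,\rho\}^2\beta/\gamma^2$.*

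*Proof.* See Appendix A.7.

In contrast, when $\alpha=\infty$ the upper boundary in (4.1) reaches $D\ge\rho/(4\gamma+4\rho\beta)$, which stays away from zero as $\beta\to0$.

## 5 Applications and Extensions

### 5.1 Trade Associations

Let firm $i$ earn $a_i(\rho\theta+cA)-a_i^2/2$ in each of $n$ Cournot markets, with $c<-1$. An association that knows demand maximizes expected profit. Bergemann and Morris (2013) show that noisy private signals can be optimal in this game.

Equilibrium profit is
$$W=\tfrac12\|a_i\|^2=\frac1{2\gamma}+\frac{|c|\beta D-k}{2\rho\beta}.$$
Suppose that $\delta=(|c|-1)\beta/\gamma<1$. Then (4.3) gives
$$W^*=\frac1{2\gamma}\cdot\frac{(1+|c|)^2}{4|c|}.$$
The association approaches this value by publishing a factor model with $\delta n$ factors. With one market, Proposition 4.3 bounds profit under public announcements by $1/(2\gamma)+O(\beta)$. The ratio of the two values can be arbitrarily large. A rule that information exchange must be public therefore restrains an association with one market but may do little to restrain one with many.

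### 5.2 Central Bank Transparency

In the beauty contest of Morris and Shin (2002), $c\in(0,1)$ and
$$W=-\|a_i-\theta\|^2=\frac{c\beta D-k}{\rho\beta}.$$
The objective in (4.3) is concave, and its slope at $k_1$ has the sign of $c(1+2k_1)-1$. Full disclosure is therefore optimal among all private and public policies exactly when $\alpha+\gamma\ge(3c-1)\beta$.

As $\gamma\to0$, the optimal share (4.2) tends to $\min\{1,(\alpha+\beta)/(3c\beta)\}$, the degree of publicity found by Cornand and Heinemann (2008). Proposition 4.1 shows that no other information structure does better than partial publicity. Theorem 4.2 shows that a bank that knows (4.4) can approach this optimum without excluding anyone from its audience.

### 5.3 Runs and Panics

In Lukyanov et al. (2022), a receiver takes a risky action when her expectation of $\theta$ is positive, and the externality is linear in the share $A$ who do so. Under linearity, private messages have no advantage over public ones. They can have one when the externality is nonlinear, as with a run that is costly only above some size, because the Sender then cares how the audience splits.

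Our announcements control this split. Let $\alpha=\infty$, and let $\Phi$ be the standard normal distribution function. By Theorem 3.1 and (A.1), a subspace makes $A_j$ converge to $\Phi(\sqrt{\beta/\delta}\,\theta_j)$. By Theorem 3.3, a list makes it converge to $\lambda\mathbf 1\{\theta_j>0\}+(1-\lambda)\Phi(\sqrt\beta\,\theta_j)$ for any chosen $\lambda\in(0,1)$.

## 6 Conclusion

When a sender speaks about many issues, a message that everyone hears need not make their beliefs alike. The receivers' own signals determine what each of them extracts from it, and the sender can control the resulting distribution of beliefs without seeing those signals. In the quadratic economy, this removes the cost of public speech for a fully informed sender.

Three questions remain open. We have not shown that every private information structure can be imitated. We do not know whether an imperfectly informed Sender can dispense with (4.4). Finally, a subspace is described by at most $n^2$ numbers, but our lists are exponentially long, and it would be useful to know whether short announcements can replace them.

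## A Proofs

We drop the receiver's index. In the normal model we write $\varepsilon=x-\theta$ and $e=\theta-s$.

### A.1 Proof of Lemma 2.2

We use the projection argument of Radner (1962). For strategies $f,g$ with aggregates $F,G$, put
$$Q(f,g)=\langle f-cF,g\rangle=\langle f-F,g-G\rangle+\rho\langle F,G\rangle .$$
This is a bounded symmetric form on the Hilbert space of strategies, and $Q(f,f)\ge\min\{1,\rho\}\|f\|^2$. Condition (2.1) says that $Q(a,g)=\rho\langle\theta,g\rangle$ for every strategy $g$. The Riesz representation theorem gives a unique solution.

Call $r=\tilde a-\mathbb E[\rho\theta+c\tilde A\mid x,m]$ the *residual* of $\tilde a$. Then $Q(\tilde a-a,\tilde a-a)=\langle r,\tilde a-a\rangle$, and the Cauchy–Schwarz inequality gives the bound. ∎

### A.2 Proof of Theorem 3.1

We begin with an estimate that holds for every $\alpha$. The pair $(s,L)$ has a rotation-invariant distribution. Hence $L$ is uniformly distributed and, given $L$ and $|s|$, the direction of $s$ is uniform in $L$. In particular, $\Pi_{jj}$ has the Beta$(d/2,(n-d)/2)$ distribution and converges in probability to $\delta$.

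The vector $N=x-s$ is $N(0,VI)$, where $V=v_1+1/\beta$, and is independent of $(s,L)$. The likelihood of $s\in L$ is proportional to $\exp\{(s\cdot z-|s|^2/2)/V\}$. The posterior of $s$ is therefore invariant under the orthogonal maps of $L$ that fix $z$. Write
$$s=\varphi z+s^\perp,\qquad \varphi=\frac{s\cdot z}{|z|^2}.$$
Given $(x,L,\varphi,|s^\perp|)$, the direction of $s^\perp$ is uniform in $L\cap z^\perp$.

Let $\ell=n\sigma^2/(n\sigma^2+dV)$. Since $z=s+\Pi N$,
$$X:=(\varphi-\ell)|z|^2=(1-\ell)|s|^2+(1-2\ell)\,s\cdot N-\ell|\Pi N|^2 .$$
This variable has mean zero. Each of its three terms, once centered, has fourth moment $O(n^2)$. Also, $|z|^2/V$ is conditionally a noncentral $\chi^2_d$ variable, which stochastically dominates a central one, so $\mathbb E|z|^{-4}=O(n^{-2})$. The Jensen and Cauchy–Schwarz inequalities give
$$\big\|\mathbb E[s\mid x,L]-\ell z\big\|^2\le\frac1n\,\mathbb E\frac{X^2}{|z|^2}=O(1/n).\tag{A.1}$$

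Now let $\alpha=\infty$, so that $s=\theta$. Given $(\theta,L)$, the variable $z_j-\theta_j=(\Pi\varepsilon)_j$ is $N(0,\Pi_{jj}/\beta)$. This proves part 1.

For part 2, the law of large numbers gives $\varphi\to\beta'/(\gamma+\beta')$ and $|s^\perp|^2/n\to1/(\gamma+\beta')$ in probability. Moreover,
$$s_j^\perp=|s^\perp|\,\big(\Pi_{jj}-z_j^2/|z|^2\big)^{1/2}\,\zeta,$$
where $\zeta$ is independent of $(x,L)$ and is distributed as one coordinate of a uniform unit vector in $\mathbb R^{d-1}$. Since $z_j$ is bounded in probability,
$$\theta_j-\frac{\beta'}{\gamma+\beta'}z_j-\frac{\sqrt d\,\zeta}{\sqrt{\gamma+\beta'}}\to0\quad\text{in probability}.$$
Part 2 follows because $\sqrt d\,\zeta$ converges in distribution to $N(0,1)$.

For part 3, write $\theta_j=|\theta|\,\Pi_{jj}^{1/2}\zeta'$, where $\zeta'$ is a coordinate of a uniform unit vector in $\mathbb R^d$, independent of $L$. Since $|\theta|^2\Pi_{jj}/d\to1/\gamma$, the same argument applies. ∎

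### A.3 Proof of Theorem 3.3

Until the last step, assume that $|f_h|\le1$ and fix $\eta>0$. All estimates are uniform over such $f_h$. The construction is symmetric in the issues, so it is enough to consider $j=1$.

**Step 1: thresholds.** Let $\iota=(\iota_0,\dots,\iota_H)$, and let $G$ be a centered normal vector with covariance $\mathbb E\operatorname{Cov}(\iota\mid\omega_1)$.

For $h\ne h'$, the difference $G_h-G_{h'}$ has positive variance. Otherwise, because $p>0$, the ratio $p_h(\cdot\mid U_h)/p_{h'}(\cdot\mid U_{h'})$ would almost surely be constant in $x$. A constant ratio of densities equals one, which contradicts $I_h\ne I_{h'}$.

On the set of $\xi\in\mathbb R^{H+1}$ with $\xi_0=0$, consider
$$\Psi(\xi)=\mathbb E\max_h(G_h-\xi_h)+\sum_h\lambda_h\xi_h .$$
Jensen's inequality gives $\Psi(\xi)\ge(\min_h\lambda_h)(\max_h\xi_h-\min_h\xi_h)$, so $\Psi$ has a minimizer $\xi$. Ties have probability zero, so $\Psi$ is differentiable. The first-order conditions give
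$$\mathbb P\big(\arg\max_{h'}(G_{h'}-\xi_{h'})=h\big)=\lambda_h\quad\text{for all }h.\tag{A.2}$$
This is the usual inversion of choice probabilities; compare Hotz and Miller (1993).

**Step 2: the announcement.** The vector
$$Y=n^{-1/2}\sum_j\big(\mathbb E[\iota\mid\omega_j]-\mathbb E\iota\big)$$
has a second moment that does not depend on $n$. Choose a finite set $\mathcal T\subset\{0\}\times\mathbb R^H$, independent of $n$, such that the point $T\in\mathcal T$ nearest to $Y$ satisfies $\mathbb P(|Y-T|>\eta)\le\eta$. Because the $I_h$ are strictly increasing, for each $t\in\mathcal T$ there are positive integers $N_1(t),\dots,N_H(t)$ with
$$\log(N_1\cdots N_h)=nI_h+\sqrt n\,(t_h+\xi_h)+o(1).$$

The Sender builds a tree of depth $H$ in which each vertex at depth $h-1$ has $N_h(T)$ children. He picks a leaf $J$ uniformly and labels its ancestor at depth $h$ with the true vector $(U_h(\omega_j))_{j\le n}$. He labels the other vertices independently, from the top down. Each label at depth $h$ is drawn from the prior distribution of the vector of $U_h$'s, conditional on the vector of $U_{h-1}$'s being the parent's label. He announces $T$ and the labeled tree, but not $J$.

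Define
$$S_h=\sum_j\iota_h(\omega_j,x_j)-\log(N_1\cdots N_h),\qquad S_0=0,$$
and let $\kappa$ be the smallest maximizer of $S_h$.

**Step 3: the shares.** For fixed $t$ and $h\ne h'$, the difference $S_h-S_{h'}$ is a constant plus a sum of $n$ independent copies of a variable with positive variance. By the central limit theorem, its absolute value tends to infinity in probability. Since $\mathcal T$ is finite,
$$\mathbb E\sum_{h\ne\kappa}e^{S_h-S_\kappa}\to0.\tag{A.3}$$

Next, $S/\sqrt n=G^n+(Y-T)-\xi+o(1)$, where
$$G^n=n^{-1/2}\sum_j\big(\iota(\omega_j,x_j)-\mathbb E[\iota\mid\omega_j]\big).$$
For almost every sequence of states, the conditional distribution of $G^n$ converges to that of $G$. This is the Lindeberg theorem, whose hypotheses follow from the strong law applied to the conditional covariances and the truncated conditional second moments. By (A.2),
$$\limsup_n\mathbb E\big|\mathbb P(\kappa=h\mid\omega)-\lambda_h\big|\le\eta+\mathbb P\big(\text{two coordinates of }G-\xi\text{ are within }3\eta\big).\tag{A.4}$$
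The right side tends to zero with $\eta$.

Define $\kappa^-$ in the same way as $\kappa$, but without the terms $\iota_h(\omega_1,x_1)$. By (A.3), $\mathbb P(\kappa\ne\kappa^-)\to0$. Given $\omega$, the variables $\kappa^-$, $x_1$ and $M$ are independent, so
$$\mathbb E[f_{\kappa^-}(\omega_1,x_1)\mid\omega,M]=\sum_h\mathbb P(\kappa^-=h\mid\omega)\,\mathbb E[f_h\mid\omega_1].$$
Together with (A.4), this proves (3.2) up to an error that vanishes with $\eta$.

**Step 4: a draw from the posterior.** Let $(J',\omega')$ be drawn from the receiver's posterior given $(x,M)$, conditionally independently of $(J,\omega)$. For a leaf $v$, let $h(v)$ be the depth of its last common ancestor with $J$. Given $(\omega,x)$, let $Q_h$ be the distribution under which the $\omega'_j$ are independent with laws $\pi(\cdot\mid U_h(\omega_j),x_j)$.

Let $B_0,\dots,B_H$ be events defined by $(\omega,x,\omega')$, and let $B$ be the event that $B_{h(J')}$ occurs. We claim that for every $\tau\in(0,1)$,
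$$\mathbb P(B)\le|\mathcal T|(H+2)\tau+\tau^{-2}\,\mathbb E\sum_he^{S_h-S_\kappa}Q_h(B_h).\tag{A.5}$$

Fix $t$. Let $\mathbb P_t$ be the distribution obtained when the sizes $N_h(t)$ are used whatever the value of $T$. It agrees with $\mathbb P$ on $\{T=t\}$. Under $\mathbb P_t$ we may equivalently draw the whole tree from the prior, choose $J$ uniformly and independently, and draw $\omega$ given the label of $J$.

Let $u(v)$ be the label of $v$. Under $\mathbb P_t$, the posterior probability of leaf $v$, given $x$ and the tree, is $\Lambda(v)/Z$, where
$$\Lambda(v)=\frac1{N_1\cdots N_H}\prod_j\frac{p_H(x_j\mid u_j(v))}{p_0(x_j)},\qquad Z=\sum_v\Lambda(v).$$
Given the leaf, the states are independent with laws $\pi(\cdot\mid u_j(v),x_j)$. We need three facts.

(a) *We have $\mathbb P_t(Z<\tau e^{S_h})\le\tau$ for each $h$.* Condition on the ancestor of $J$ at depth $h$ and on its label. Let $Z_h\le Z$ be the sum of $\Lambda$ over the leaves below it. Consider the reference distribution under which the subtree is drawn from the prior and, independently, $x$ has density $\prod_jp_h(x_j\mid U_h(\omega_j))$. The actual joint distribution of the subtree and $x$ has density $Z_he^{-S_h}$ with respect to it. The set where a density is below $\tau$ has probability at most $\tau$ under that density.

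(b) *Let $Z_B=\sum_v\Lambda(v)\,\mathbb P_t(B_{h(v)}\text{ occurs for an }\omega'\text{ drawn at leaf }v)$, where the probability is over $\omega'$ only. Then*
$$\mathbb E_t[Z_B\mid\omega,x,J]\le\sum_he^{S_h}Q_h(B_h).$$
Given $(\omega,x,J)$, the label of a leaf with $h(v)=h$ has the prior distribution conditional on the true vector of $U_h$'s. By Bayes' rule, its expected contribution to $Z_B$ is $e^{S_h}Q_h(B_h)/(N_{h+1}\cdots N_H)$. There are at most $N_{h+1}\cdots N_H$ such leaves.

(c) *Let $q=\mathbb P_t(T=t\mid x,\text{tree})$. Then $\mathbb P_t(T=t,\ q<\tau)\le\tau$.* The left side equals $\mathbb E_t[q\mathbf 1\{q<\tau\}]$.

On $\{T=t\}$, the receiver's posterior is the $\mathbb P_t$-posterior conditioned on $T=t$. It therefore gives $B$ probability at most $Z_B/(qZ)$. Outside the exceptional events in (a) and (c), this is at most $\tau^{-2}Z_Be^{-S_\kappa}$. Applying (b) and summing over $t$ proves (A.5).

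**Step 5: beliefs.** Put $g_h=f_h-\bar f_h$ and
$$O_h=\frac1n\sum_jg_h(\omega_j,x_j)\,g_h(\omega_j',x_j).$$
Under $Q_h$ the summands are independent, centered and bounded by 4. Chebyshev's inequality gives $Q_h(|O_h|>n^{-1/4})\le16n^{-1/2}$.

Apply (A.5) with $B_h=\{\kappa\ne h\}\cup\{|O_h|>n^{-1/4}\}$. Let $n\to\infty$, using (A.3), and then let $\tau\to0$. With probability tending to one,
$$h(J')=\kappa\quad\text{and}\quad|O_\kappa|\le n^{-1/4}.$$
Let $\kappa'$ be the rung computed from $(\omega',x)$. The pairs $(J,\omega)$ and $(J',\omega')$ are exchangeable given $(x,M)$, so also $h(J')=\kappa'$ with probability tending to one.

On these events, $\kappa=\kappa'$ and $U_\kappa(\omega_1)=U_\kappa(\omega'_1)$. Hence
$$\mathbb E\operatorname{Var}\big(\bar f_\kappa(\omega_1,x_1)\mid x,M\big)=\tfrac12\,\mathbb E\big(\bar f_\kappa(\omega_1,x_1)-\bar f_{\kappa'}(\omega'_1,x_1)\big)^2\to0 .$$
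By conditional independence and symmetry across issues,
$$\mathbb E\big(\mathbb E[g_\kappa(\omega_1,x_1)\mid x,M]\big)^2=\mathbb E\,\frac1n\sum_jg_\kappa(\omega_j,x_j)\,g_{\kappa'}(\omega'_j,x_j)\to0 .$$
These two limits give (3.1).

**Step 6: conclusion.** The estimates are uniform over $|f_h|\le1$. We can therefore let $\eta=\eta_n\to0$ so slowly that (3.1) and (3.2) hold for all bounded $f_h$ and $|\mathcal T|\le n$. The left sides of (3.1) and (3.2) are linear in $f$ and have $L^2$ norm at most $2\sum_h(\mathbb Ef_h^2)^{1/2}$. Truncation extends both limits to square-integrable $f_h$. ∎

### A.4 Proof of Corollary 3.4

Let $\psi_h(U_h,x)$ be the equilibrium mixed action on rung $h$. On issue $j$, let each receiver play
$$\mathbb E[\psi_\kappa(U_\kappa(\omega_j),x_j)\mid x,M].$$
By (3.1), this differs from $\psi_\kappa$ by a term that vanishes in mean square. By (3.2), the action distribution $\nu_j$ converges to $\nu^*(\omega_j)$. Continuity and domination then give $g(a,\nu_j,\omega_j)-g(a,\nu^*(\omega_j),\omega_j)\to0$ in mean, for each action $a$.

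Apply (3.1) with $f_h=g(a,\nu^*(\omega),\omega)$. The receiver's conditional expected payoff from each action differs from its value on rung $\kappa$ of the one-issue game by a term that vanishes in mean. Since $\psi_\kappa$ is a best response in that game and there are finitely many actions, her expected gain from deviating tends to zero. ∎

### A.5 Proof of Proposition 4.1

Taking expectations in (2.1) gives $\mathbb Ea=0$. Taking inner products of (2.1) with $x$ and with $a$ gives
$$\langle\theta-A,\theta\rangle=\frac k{\rho\beta},\qquad D=\rho\langle\theta-A,A\rangle=\frac k\beta-\rho\|\theta-A\|^2.\tag{A.6}$$
It follows that
$$\langle a,\theta\rangle=\langle A,\theta\rangle=v_0-\frac k{\rho\beta},\qquad\langle a,A\rangle=\|A\|^2=\langle A,\theta\rangle-\frac D\rho,\qquad\|a\|^2=\|A\|^2+D.$$
Thus $W$ is affine in $(k,D)$.

**Bounds.** Since $\langle a-A,\varepsilon\rangle=k/\beta$ and $\|\varepsilon\|^2=1/\beta$, the Cauchy–Schwarz inequality gives $\beta D\ge k^2$.

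The normal vector $\nu=e-\beta v_1\varepsilon$ is uncorrelated with $(x,y)$. It is therefore independent of $(x,y,m)$, and $\langle a,\nu\rangle=0$. This gives $\langle A,e\rangle=v_1k$. With (A.6),
$$\langle\theta-A,e\rangle=(1-k)v_1,\qquad\langle\theta-A,s\rangle=\frac k{\rho\beta}-(1-k)v_1.\tag{A.7}$$

Let $A^\perp$ be the component of $A$ orthogonal to $s$ and $e$. Put $b_0=\rho\beta v_0$, $b_1=\rho\beta v_1$ and $\Delta=k-b_1(1-k)$. Since $s$ and $e$ are orthogonal, (A.6) and (A.7) yield
$$\beta D=k-b_1(1-k)^2-\frac{\Delta^2}{b_0-b_1}-\rho\beta\|A^\perp\|^2=k^2+\frac{\Delta\,(b_0(1-k)-k)}{b_0-b_1}-\rho\beta\|A^\perp\|^2 .$$
Substitute
$$\Delta=(1+b_1)(k-k_1),\quad b_0(1-k)-k=(1+b_0)(k_0-k),\quad b_0-b_1=(1+b_0)(1+b_1)(k_0-k_1).$$
We obtain
$$\beta D=k^2+R(k)-\rho\beta\|A^\perp\|^2.\tag{A.8}$$
Together with $\beta D\ge k^2$, this gives $R(k)\ge0$ and proves (4.1).

**Lower boundary.** Put $l(v)=\beta v/(1+\beta v)$ and note that
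$$K(v)=(\rho+cK(v))\,l(v).\tag{A.9}$$
A noisy announcement of $y$ can leave any residual variance $v\in[v_1,v_0]$. By (A.9), the equilibrium is then $a=K(v)x+(1-K(v))\mathbb E[\theta\mid M]$. It has $k=K(v)$ and $\beta D=k^2$.

**Upper boundary.** Disclose $y$ to a share $\lambda$, and let $\chi$ indicate an informed receiver. The span of $\chi x$, $\chi s$ and $(1-\chi)x$ is closed under best responses. Apply the argument of Appendix A.1 within this span. The solution has a residual that lies in the span and is orthogonal to it, so it is the equilibrium. Hence $A=k\theta+gs$ for some scalar $g$, and $A^\perp=0$.

Write $k=tk_1+(1-t)k_0$. The second equation in (A.7) gives $g=(1-k_1)t$. The coefficient on $s$ in the informed receivers' best response gives
$$g=\lambda\big[(\rho+ck)(1-l(v_1))+cg\big].$$
Since $1-l(v_1)=\rho(1-k_1)/(\rho+ck_1)$, these two equations imply (4.2). That formula is a bijection of $[0,1]$, so every $t$ is attained. Equation (4.3) follows. ∎

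### A.6 Proof of Theorem 4.2

**Parts 1 and 2.** Announce the subspace of Section 3.1, and in this proof write $\delta$ for $d/n$. Put $v_\delta=v_1+\sigma^2/\delta$ and $k_\delta=K(v_\delta)$. Consider the strategy
$$\tilde a=k_1(x-z)+k_\delta z,\qquad\text{with aggregate}\qquad\tilde A=k_1(\theta-\Pi\theta)+k_\delta\Pi\theta .$$
We have $\mathbb E[\theta\mid x,L]=l(v_1)x+(1-l(v_1))\mathbb E[s\mid x,L]$. By (A.1), this is within $O(n^{-1/2})$ in norm of $l(v_1)(x-z)+l(v_\delta)z$. By (A.9), the residual of $\tilde a$ has norm $O(n^{-1/2})$. Lemma 2.2 then gives $\|a-\tilde a\|=O(n^{-1/2})$.

The statistics of $\tilde a$ are
$$\tilde k=(1-\delta)k_1+\delta k_\delta,\qquad\beta\tilde D=(1-\delta)k_1^2+\delta k_\delta^2=\tilde k^2+(\tilde k-k_1)(k_\delta-\tilde k).$$
With $b=\rho\beta v_\delta$, direct substitution gives
$$\frac{k_0-\tilde k}{k_0-k_1}=\frac{b-b_0}{1+b}=\frac{k_\delta-\tilde k}{1-k_1}.$$
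Hence $\beta\tilde D=\tilde k^2+(1-k_1)R(\tilde k)$, and $\tilde k$ ranges over $(k_1,k_0)$ as $\delta$ ranges over $(0,1)$. Since $R\le(k_0-k_1)/4$, part 2 follows.

For part 1, let $k^*$ solve (4.3). If $k^*$ is an endpoint, silence or full disclosure attains $W^*$. Otherwise, choose $d$ so that $\tilde k=k^*+O(1/n)$. Then $k=k^*+O(n^{-1/2})$. When $\alpha=\infty$ we have $\tilde A=k_\delta\theta$, so
$$\|A^\perp\|^2\le\|A-\tilde A\|^2=O(1/n).$$
By (A.8), welfare equals the objective in (4.3), evaluated at $k$, minus $w_2\rho\beta\|A^\perp\|^2$. That objective is a quadratic with zero derivative at $k^*$. The loss is therefore $O(1/n)$.

**Part 3.** If the optimal share (4.2) is 0 or 1, a public announcement attains $W^*$. Otherwise, apply Theorem 3.3 with $H=1$, $U_1=y$ and $\lambda_1$ equal to that share. This ladder is regular. Moreover, $\sum_j\mathbb E[\iota_1\mid\omega_j]$ is a constant plus one half of (4.4), so $T_n$ is a rounding of (4.4).

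Let $a_0^*$ and $a_1^*$ be the equilibrium actions of uninformed and informed receivers under partial publicity, and let $A^*$ be their aggregate. Under $M_n$, consider the strategy $\tilde a=\mathbb E[a^*_\kappa\mid x,M]$.

- By (3.1), $\|\tilde a-a_\kappa^*\|\to0$.
- By (3.2), $\|\tilde A-A^*\|\to0$.
- By (3.1) with $f_h=\rho\theta+cA^*$, the residual of $\tilde a$ tends to zero.

Lemma 2.2 now gives $\|a-a^*_\kappa\|\to0$ and $\|A-A^*\|\to0$. Applying (3.2) with $f_h=u(a_h^*,A^*,\theta)$ shows that welfare tends to $W^*$.

It remains to bound welfare under an arbitrary policy based on $(y,T_n)$. Lemma 2.2, the identities (A.6) and the inequality $\beta D\ge k^2$ do not depend on what the Sender knows. Taking $\tilde a=0$ in Lemma 2.2 bounds $\|a\|$, and hence $k$, uniformly. The only step of Appendix A.5 that changes is the equality $\langle a,\nu\rangle=0$.

The vector $\nu$ is $N(0,\varsigma^2I)$ for a constant $\varsigma$ and is independent of $(x,y)$. If $E$ is an event of probability $q$ and $\mathbf u$ is a unit vector, Jensen's inequality gives
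$$\exp\{r\,\mathbb E[\mathbf u\cdot\nu\mid E]\}\le e^{r^2\varsigma^2/2}/q\quad\text{for every }r.$$
Thus $|\mathbb E[\nu\mid E]|^2\le2\varsigma^2\log(1/q)$. Apply this conditionally on $(x,y)$ to the events $\{T_n=t\}$. Since $T_n$ takes at most $n$ values,
$$\big\|\mathbb E[\nu\mid x,y,T_n]\big\|^2\le\frac{2\varsigma^2\log n}{n}.$$
The message is independent of $\nu$ given $(x,y,T_n)$, so $\langle a,\nu\rangle\to0$ uniformly over policies. Therefore (A.7), (A.8) and (4.1) hold up to uniformly vanishing errors, and $W\le W^*+o(1)$. ∎

### A.7 Proof of Proposition 4.3

Let $\tilde a=\mathbb E[\theta\mid M]$. Its residual is $\rho(\tilde a-\mathbb E[\theta\mid x,M])$. Since $\tilde a$ is the same for all receivers, Lemma 2.2 gives
$$D\le\|a-\tilde a\|^2\le\max\{1,\rho\}^2\,\big(\mathbb E\operatorname{Var}(\theta\mid M)-\mathbb E\operatorname{Var}(\theta\mid x,M)\big).$$
We use a result of Guo, Wu, Shamai and Verdú (2011). If a real random variable of finite variance is observed with independent normal noise of precision $\beta$, its expected posterior variance is continuous in $\beta\ge0$. For $\beta>0$, the derivative equals minus the expected square of the posterior variance.

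Apply this conditionally on $M$. Since $\mathbb E[\operatorname{Var}(\theta\mid x,M)^2]\le\mathbb E\theta^4=3/\gamma^2$ at every precision, the difference in parentheses is at most $3\beta/\gamma^2$. ∎
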